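# The discontinuous Galerkin method for convex conservation laws: convergence in degree one, a wrong shock in degree two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semi-discrete discontinuous Galerkin (DG) method is conservative and satisfies a cell entropy inequality. We show that it nevertheless need not converge to a weak solution, even for Burgers' equation. With quadratic elements, the Godunov flux and Riemann data for a slowly moving shock, the numerical solutions are uniformly bounded, but their shock travels at more than six times the correct speed as the mesh size tends to zero. Degree two is the first degree at which convergence can fail. We prove that the degree-one DG and energy-stable flux reconstruction schemes converge to the entropy solution for uniformly convex fluxes, with no limiter, no artificial viscosity and no assumed bound on the numerical solution.

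## 1. Introduction

Consider $u_t+f(u)_x=0$ on $\mathbb R$, with data $u_0\in L^\infty$ that are constant near $-\infty$ and near $+\infty$. The DG solution $u_h$ of degree $p$ is a polynomial of degree at most $p$ on each cell $I_j=(jh,(j+1)h)$, with left and right traces $l_j,r_j$. It starts from the $L^2$ projection of $u_0$ and satisfies

$$\int_{I_j}\big(\varphi\,\partial_tu_h-f(u_h)\varphi_x\big)\,dx+F_{j+1}\,\varphi((j+1)h)-F_j\,\varphi(jh)=0 \tag{1}$$

for all polynomials $\varphi$ of degree at most $p$. Here $F_j=F(r_{j-1},l_j)$ is the numerical flux. This is a locally Lipschitz ODE in $\ell^2$ for the coefficients of $u_h-u_h(0)$, so its solution is unique.

Montoya and Zingg [10] derive conservation and linear energy stability of DG and flux reconstruction (FR) schemes from summation by parts, and propose convergence theory as a next step. For nonlinear problems, the main purpose of conservation and stability is to obtain the correct shocks. We ask whether (1) does so.

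### Previous results

- Jiang and Shu [7] proved that (1), with a monotone flux, satisfies a cell entropy inequality for $u^2/2$ in every degree. For uniformly convex $f$, one entropy selects the entropy solution [4, 11]. This identifies any bounded *strong* limit, but does not provide one.
- For smooth solutions, convergence is known for DG [16] and, recently, for entropy-conservative and entropy-stable summation-by-parts schemes [1, 12, 15].
- With shocks, convergence is known for modified schemes. These use limiters [3] or shock-capturing viscosity [2, 6, 9]. The most recent result, by Wei and Shu [14], adds nonlinear damping inside the cells and assumes a uniform $L^\infty$ bound.
- Renac [13] computed the stationary discrete shocks of (1) for Burgers' equation. He found that they can be unstable where the Godunov flux is not differentiable.
- For nonconvex $f$, entropy-stable schemes are observed numerically to select nonclassical weak solutions [8].

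We know of no earlier convergence theorem or counterexample for the unmodified scheme with a uniformly convex flux and moving shocks, in any degree $p\ge1$.

### New results

Let $S(X)=(5X^2-3)/2$ on $[-1,1]$, and let $S_h$ be the function that is a rescaled copy of $S$ on every cell. The traces of $S$ equal $1$, and its mean is $-2/3$.

**Theorem 1.** *Let $f(u)=u^2/2$ and $p=2$, and let $F(r,l)=\frac12\max(r_+^2,l_-^2)$ be the Godunov flux. There is $\beta_0<1$ such that the following holds for every $\beta\in(\beta_0,1)$. Let $u_0=1$ for $x<0$ and $u_0=-\beta$ for $x>0$, and put*

$$\gamma=\frac{1+\beta}{\beta-2/3}\cdot\frac{1-\beta}{2},\qquad U_h(x,t)=\begin{cases}1,&x<0,\\ S_h(x),&0<x<\gamma t,\\ -\beta,&x>\gamma t.\end{cases}$$

*Then for all $h>0$ and $t\ge0$,*

$$|u_h|\le2,\qquad \|u_h(t)-U_h(t)\|_{L^1(\mathbb R)}\le Ch\log(2+t/h).$$

The entropy solution is a single shock of speed $(1-\beta)/2$, and $\gamma$ is more than six times this speed. As $h\to0$, $u_h$ converges weak-$*$ to the function with the three values $1,\,-2/3,\,-\beta$, and its cell averages converge strongly to the same function. That function violates the Rankine–Hugoniot condition at $x=0$, so **the limit is not a weak solution**. No subsequence of $u_h$ converges in $L^1_{\rm loc}$.

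Three-point Gauss quadrature is exact in (1) here. By the equivalences in [10, §4.1], Theorem 1 therefore also holds for the Gauss-node DG spectral element method, in weak or strong form, and for the Gauss-node FR scheme with the DG correction function.

For $p=1$, write $l_j=a_j-s_j$ and $r_j=a_j+s_j$, and consider

$$h\,a_j'=F_j-F_{j+1},\qquad \mu h\,s_j'=\frac2h\int_{I_j}f(u_h)\,dx-F_j-F_{j+1}. \tag{2}$$

The value $\mu=1/3$ gives (1). The values $\mu>0$ give the energy-stable Vincent–Castonguay–Jameson–Huynh FR schemes with $L^2$-projected flux, in the weak form of [10].

**Theorem 2.** *Let $f\in C^2$ with $0<c_f\le f''\le C_f$. Let $F$ be consistent, and Lipschitz on each $[-R,R]^2$ with constant $C(1+R)$. Assume that $(f(w)-F(r,l))(l-r)\ge0$ for all $w$ between $r$ and $l$. Then for every $\mu>0$ and every $u_0$ as above, the solutions of (2) converge to the entropy solution in $L^2_{\rm loc}(\mathbb R\times[0,\infty))$.*

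The hypotheses cover the Godunov, Engquist–Osher and local Lax–Friedrichs fluxes. On the problem of Theorem 1, raising the degree from one to two therefore destroys convergence.

### The mechanism

A slow shock fills one cell at a time, and that cell stays close to a curve of stationary shock profiles. The curve starts near the constant $-1$ and passes through $S$ long before it reaches the constant $1$. The cell then holds only one sixth of the mass it should acquire. But its right trace is already $1$, so it passes the entire incoming flux to the next cell. We show that it then stays trapped near $S$.

Sections 3–5 treat trapping, filling and the handover between cells. Section 6 combines them by induction. Section 7 proves Theorem 2 and is independent of the rest.

## 2. The equations in one cell

In Sections 2–6 we map each cell to $X\in[-1,1]$ and use $2t/h$ as the time variable, which removes $h$. Put

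$$\varepsilon=(1-\beta^2)/2.$$

Constants implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ never depend on $\varepsilon$, the cell or the time.

Write $u=\bar u+sX+\alpha(3X^2-1)/2$, so that $r=\bar u+s+\alpha$ and $l=\bar u-s+\alpha$. If $F_-$ and $F_+$ are the left and right fluxes, (1) becomes

$$\begin{aligned}\bar u'&=\tfrac12(F_--F_+),\\ s'&=\tfrac32\big(\bar u^2+\tfrac13s^2+\tfrac15\alpha^2-F_--F_+\big),\\ \alpha'&=-\tfrac52sg+\tfrac52(F_--F_+),\qquad g:=-2\bar u-\tfrac45\alpha .\end{aligned}\tag{3}$$

**Near $S$.** The state $S$ has $(\bar u,s,\alpha)=(-\frac23,0,\frac53)$. We use the coordinates

$$q=\tfrac15\alpha-\bar u-1,\qquad \rho=r-1,\qquad y=\alpha-2\bar u-3,\qquad \xi=(\rho,y).$$

Then $s=5q+\rho-2y$ and $g=6q-2y$. With $F_-=\frac12+a$ and $F_+=\frac12+b$, system (3) reads

$$q'=-\tfrac12sg,\qquad \rho'=y+\tfrac32a-\tfrac92b+Q(q,\xi),\qquad y'=\tfrac32(a-b)-\tfrac52sg, \tag{4}$$

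where $Q$ is a fixed quadratic form.

**A cell being filled.** Put $\bar u=-\beta+M/2$, $F_+=\beta^2/2$ and $F_-=\beta^2/2+d$. Then $g=g(M,\alpha)=2\beta-M-\frac45\alpha$, and

$$M'=d,\qquad s'=\tfrac12s^2+\tfrac3{10}(\alpha^2-A^2)-\tfrac32d,\qquad \alpha'=-\tfrac52sg+\tfrac52d, \tag{5}$$

where $A^2=A(M)^2:=5\beta M-\frac54M^2$. For $d=0$, the curve $s=0$, $\alpha=A(M)$ consists of stationary shock profiles (compare [13]). It joins $-\beta$ at $M=0$ to $\beta S$ at $M=2\beta/3$.

We call a cell *released* if

$$\sqrt{\varepsilon/100}\le q\le\sqrt{\varepsilon/50},\qquad |\xi|\le C_1\varepsilon, \tag{R}$$

and *launched* if

$$\alpha>0,\qquad \tfrac52s^2+\tfrac1{10}\alpha^3-\tfrac32M\alpha\le-\kappa M^{3/2},\qquad K\varepsilon^{4/5}\le M\le\varepsilon^{1/2}. \tag{L}$$

Lemma 3 will supply $C_1$ and $\kappa\in(0,\frac12]$. Lemma 2 will supply $K$.

## 3. Trapping

The number of trapped cells is unbounded. It is therefore essential that the coefficient of $B$ in (6) below is exactly one.

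**Lemma 1.** *Given $C_1$, there is $C_0$ such that the following holds for small $\varepsilon$. Let a cell be released at time $T$, and put $\tau=t-T+\varepsilon^{-1/2}$. Suppose that for $t\ge T$ we have $F_+=r^2/2$ and $|a|\le B(t)$, where $B\le\varepsilon^{1/2}/\tau$ and $|B'|\le\tau^{-2}$. Then $q$ decreases, and*

$$q\asymp\tau^{-1},\qquad |\xi|\lesssim B+\tau^{-2},\qquad |b|\le B+C_0\tau^{-2}. \tag{6}$$

*If also $B\le7C_0\varepsilon^2$, then $d:=\varepsilon+b$ splits as $d_0+d_1$, where $d_0$ is nondecreasing and*

$$0\le d_0\le\varepsilon,\qquad\int_T^{T+1/\varepsilon}(\varepsilon-d_0)\,dt\lesssim\sqrt\varepsilon,\qquad \int_T^{T+1/\varepsilon}|d_1|\,dt\lesssim\varepsilon. \tag{7}$$

*Proof.* As long as $|\xi|\le q/10$, (4) gives $-17q^2\le q'\le-13q^2$, so $q\asymp1/\tau$. Since $b=\rho+\rho^2/2$,

$$\xi'=\mathsf L\xi+\tfrac32a\begin{pmatrix}1\\1\end{pmatrix}+O(\tau^{-2}),\qquad \mathsf L=\begin{pmatrix}-9/2&1\\-3/2&0\end{pmatrix}.$$

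The eigenvalues of $\mathsf L$ are $-\lambda_\pm$, where $\lambda_\pm=(9\pm\sqrt{57})/4$ satisfy $\frac13<\lambda_-<1<\lambda_+$. Duhamel's formula gives $|\xi|\lesssim B+\tau^{-2}\lesssim\varepsilon^{1/2}q$. The condition $|\xi|\le q/10$ therefore persists. The same formula gives

$$\rho(t)=\int_T^t\mathcal K(t-t')a(t')\,dt'+O(\tau^{-2}),\qquad \mathcal K(t)=\frac32\,\frac{(1-\lambda_-)e^{-\lambda_-t}+(\lambda_+-1)e^{-\lambda_+t}}{\lambda_+-\lambda_-}.$$

The kernel $\mathcal K$ is positive and has integral one. Together with $|B'|\le\tau^{-2}$, this proves (6).

If $B\lesssim\varepsilon^2$, then more precisely $\xi'=\mathsf L\xi+(c_*,-75)^{\mathsf T}q^2+O(\tau^{-3}+\varepsilon^2)$ for a constant $c_*$. Also $(q^2)'=O(\tau^{-3})$. Subtracting the equilibrium $-\mathsf L^{-1}(c_*,-75)^{\mathsf T}q^2$ and using Duhamel's formula again, we obtain

$$b=-50q^2+O\big(\tau^{-3}+\varepsilon^2+\varepsilon e^{-(t-T)/3}\big).$$

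Take $d_0=\varepsilon-50q^2$, which is nonnegative by (R). ∎

## 4. Filling

For $d=0$, solutions of (5) oscillate without damping about the stationary curve. We control these oscillations by an adiabatic estimate.

**Lemma 2.** *Fix $M_*\in(\frac12,\frac23)$ and $\kappa\in(0,\frac12]$. For $K$ large and then $\varepsilon$ small, the following holds. Let a solution of (5) be launched at time $T$, with $d=d_0+d_1$ as in (7). Then $M$ first reaches $M_*$ at time $T+(M_*+o(1))/\varepsilon$. Until then, uniformly as $\varepsilon\to0$,*

$$|s|+|\alpha-A|=o(1),\qquad l\ge-\beta+c\,\varepsilon^{2/5},\qquad r<\beta .$$

*Proof.* The claim about the time follows from (7). Let $A_0=A(M(T))$. Then $A_0\to0$, $A_0^2\ge K\varepsilon^{4/5}$, and $A\ge(1-o(1))A_0$ throughout. For $M\le M_*$ we have $A_M\asymp1/A$ and $c\le\bar g:=g(M,A)\le2$. Since $|d|\le d+2|d_1|$,

$$\int|d|A^{-k}\,dt\lesssim A_0^{2-k}\qquad(k>2). \tag{8}$$

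Put $\theta=\alpha-A$ and

$$H=\tfrac52s^2g^{-1/2}+\tfrac35\int_A^\alpha(w^2-A^2)\,g(M,w)^{-3/2}\,dw.$$

Direct differentiation shows that $H$ is conserved when $d=0$. Thus $H'=d\,\Gamma$, where $\Gamma=H_M+\frac52H_\alpha-\frac32H_s$.

While $\alpha\ge0$ and $|\theta|\le A_0^{1/4}$,

$$H=(1+o(1))\Big[\tfrac52\bar g^{-1/2}s^2+\tfrac15\bar g^{-3/2}\theta^2(\alpha+2A)\Big]. \tag{9}$$

Moreover,

$$H_s=5sg^{-1/2},\qquad H_\alpha=\big(s^2+\tfrac35(\alpha^2-A^2)\big)g^{-3/2},\qquad H_M=-\tfrac65AA_M\bar g^{-3/2}\theta+O(H/A).$$

Using $2A\theta=\alpha^2-A^2-\theta^2$, we get

$$\Gamma=\tfrac35A_M\bar g^{-3/2}\theta^2+k_1\frac{\alpha^2-A^2}{A}+k_2\,s+O(H/A),$$

where $k_1,k_2$ are functions of $A$ with bounded $C^1$ norms. By (9), the first term is at most $(\frac32+o(1))HA_M/A$. Choose $\Psi=A^2e^{C_2A}$, with $C_2$ so large that the first and last terms sum to at most $H\Psi_M/\Psi$.

We now also assume $H\le A_0\Psi$. Then $|s|\lesssim A_0^{1/2}A$ and $|\theta|\lesssim(A_0A)^{1/2}$, so $|\Gamma|+H\Psi_M/\Psi\lesssim A$. By (5),

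$$\alpha^2-A^2=\tfrac{10}3s'+O(s^2+|d|),\qquad \bar gs=-\tfrac25\theta'+O(|s\theta|+|d|/A).$$

Hence the two middle terms of $\Gamma$ equal $Z'+O(H/A)+O(|d|A^{-3/2})$, where

$$Z=\frac{10k_1s}{3A}-\frac{2k_2\theta}{5\bar g}=O(A_0^{1/2}).$$

The constant in this second $O(H/A)$ does not depend on $C_2$, so we may include it in the choice of $C_2$. Therefore

$$(H/\Psi)'\le \frac{d_0}{\Psi}Z'+C\varepsilon|d|A^{-7/2}+C|d_1|/A.$$

By (8) and the monotonicity of $d_0$, the supremum and total variation of $d_0/\Psi$ are $O(\varepsilon A_0^{-2})$. Integrating the first term by parts, we find that $H/\Psi$ increases by at most

$$C\varepsilon A_0^{-3/2}\le CK^{-5/4}A_0.$$

At time $T$, (L) and the identity $\theta^2(\alpha+2A)=\alpha^3-3A^2\alpha+2A^3$ give $H\le(1-\kappa/3)A_0^3/(5\sqrt2)$. For large $K$ we therefore have

$$H\le(1-\kappa/4)\,A_0\Psi/(5\sqrt2).$$

Since $\bar g\le2$ and $(A_0/A)e^{C_2A}\le1+o(1)$, (9) yields

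$$(1-\alpha/A)^2\big(1+\alpha/(2A)\big)\le1-\kappa/5.$$

Thus $\alpha\ge cA$. All the assumed bounds have been strictly improved, so they persist.

Finally, $|s|=o(A)$ gives $l=-\beta+M/2-s+\alpha\ge-\beta+cA/2$. Also $r=-\beta+M/2+A+o(1)<\beta$, because $M/2+A$ is increasing and reaches $2\beta$ only at $M=2\beta/3$. ∎

## 5. Handover

When the filling cell approaches $S$, the Godunov flux on its right may switch many times between its two branches. The next lemma controls this stage without locating the switching times.

**Lemma 3.** *There are absolute constants $\eta,C_1,\kappa>0$ with the following property. Consider two adjacent cells coupled by the Godunov flux. Let the outer fluxes be $\frac12+a(t)$ on the left, with $a$ continuous and $|a|\le\varepsilon^{3/2}$, and $\beta^2/2$ on the right. Suppose that at time $t_0$ the right cell equals $-\beta$ and the left cell satisfies*

$$\sqrt\varepsilon\le q\le\eta,\qquad |s|+|y|\le q^{3/2}.$$

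*Then there is a time $t_*>t_0$ at which the left cell is released, and the right cell satisfies the first two conditions of (L) with $M\asymp\varepsilon^{0.7}$. On $[t_0,t_*]$ the two cells stay uniformly within $1/4$ of $S$ and $-\beta$, respectively.*

*Proof.* The symbols $q,\rho,y,s,g$ refer to the left cell. The symbols $M,\alpha$ refer to the right cell, whose slope we call $v$. The common flux is $\frac12+b=\frac12\beta^2+d$. Define

$$m=y+\tfrac32M,\qquad n=q-\tfrac15m,\qquad P=\rho-2y-v,$$

$$\zeta=\alpha-\tfrac52M,\qquad z=\zeta-10\rho+\tfrac{80}3y,\qquad \omega=\max(P,-\zeta).$$

Equations (4) and (5) give the exact identities

$$m'=\tfrac32(\varepsilon+a)-\tfrac52sg,\qquad n'=-\tfrac3{10}(\varepsilon+a). \tag{10}$$

Thus $n$ decreases steadily, and we use it as the small parameter. In this proof all constants are absolute, and $o(1)$ refers to $n\to0$. Taking $\eta$ small makes $n$ small throughout.

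Let $t_*$ be the first time at which $m=n^{1.4}$ or $n^2=\varepsilon/100$. Before then, $\varepsilon+|n'|\lesssim n^2$. In particular, $n$ changes only by a factor $1+o(1)$ over times of order $n^{-0.9}$.

We first prove that on $[t_0,t_*]$,

$$|M|+|v|+|\omega|\le n^{1.02},\qquad P\ge-200n,\qquad m\ge-n^{1.4},\qquad\zeta\le200n^{0.7}. \tag{11}$$

These inequalities are strict at $t_0$. We assume them up to some time and improve them in Steps 1–3.

Under (11) we have $q=n+O(n^{1.4})$, $y=o(n)$, $|\xi|+|P|\lesssim n$, and

$$g=6n+o(n),\qquad s=5n+P+o(n),\qquad P\le n^{1.02}.$$

The quantities $\alpha,\zeta,z$ differ by $O(n)$, and each lies between $-Cn$ and $Cn^{0.7}$.

The left trace of the right cell is $-\beta+\lambda$, where $\lambda=\zeta+3M-v$. Also $\rho=P+v-3M+2m$. The Godunov flux therefore gives

$$d=\max\big(\varepsilon+\rho+\tfrac12\rho^2,\,-\beta\lambda+\tfrac12\lambda^2\big)=v-3M+\omega+O(n^{1.4}). \tag{12}$$

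Here we used that the second entry can attain the maximum only if $|\lambda|\lesssim n$. For the same reason, the excess flux

$$\sigma:=b-\rho-\tfrac12\rho^2\ge0$$

vanishes unless $|z|\lesssim n$. From (4) and (5),

$$\begin{aligned}v'&=-\tfrac32(M+d)+\tfrac3{10}\alpha^2+O(n^2),&\zeta'&=-5v+O(n^{1.7}),\\ \rho'&=y-\tfrac92(\rho+\sigma)+O(n^2),& y'&=-\tfrac32(\rho+\sigma)+O(n^2).\end{aligned}\tag{13}$$

Combining these equations,

$$P'=m-\tfrac3{10}\alpha^2+O(n^2),\qquad z'=5P+5\sigma+O(n^{1.7}). \tag{14}$$

**Step 1: lower bounds for $P$ and $m$.** Put $\hat P=P/n$ and $\hat m=m/n^{3/2}$, and let $\partial=n^{-1/2}\,d/dt$. Then $\hat P\le o(1)$, and by (10) and (14),

$$\partial\hat m\ge-15(\hat P+5)-o(1),\qquad \partial\hat P\le\hat m+o(1).$$

If $\hat P\le-1$, then (11) forces $\omega=-\zeta$. In that case $\alpha=o(n)$ and $\partial\hat P=\hat m+o(1)$.

We claim that the following inequalities, true at $t_0$, persist:

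$$\hat m-\max(\hat P,-6)>-80,\qquad \hat P+\min(\hat m,1)>-100.$$

Suppose equality occurs in the first. If $\hat P\ge-6$, then $\hat m\le-79$ and $\partial(\hat m-\hat P)\ge4-o(1)$. If $\hat P\le-6$, then $\partial\hat m\ge15-o(1)$. So equality is never reached, and $\hat m\ge-86$.

At equality in the second, it follows that $\hat P\le-14$. If $\hat m\le1$, then $\partial(\hat P+\hat m)\ge-86+135-o(1)$. If $\hat m\ge1$, then $\partial\hat P\ge1-o(1)$. This proves the claim. Hence

$$P\ge-101n,\qquad m\ge-86n^{3/2}.$$

**Step 2: upper bounds for $P$ and $\zeta$.** Put $\tilde P=P/n^{1.05}$ and $\tilde z=z/n^{0.7}\ge-o(1)$, and now let $\partial=n^{-0.35}\,d/dt$. By (14),

$$\partial\tilde P\le1-\tfrac3{10}\tilde z^2+o(1),\qquad\partial\tilde z\ge5\tilde P-o(1).$$

If $\tilde z\ge1$, then $\sigma=0$ and $\partial\tilde z=5\tilde P+o(1)$. We claim that the following inequalities, true at $t_0$, persist:

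$$\tilde P-\tilde z<1,\qquad \tilde z+20\max(\tilde P+1,0)<104.$$

At equality in the first, its left side has derivative at most $-4+o(1)$. At equality in the second, the first implies $\tilde z\ge3$. If $\tilde P\le-1$, then $\partial\tilde z\le-5+o(1)$. If $\tilde P\ge-1$, then

$$\partial(\tilde z+20\tilde P)\le25+5\tilde z-6\tilde z^2+o(1)<0.$$

This proves the claim. Hence $P\le Cn^{1.05}$ and $\zeta\le105n^{0.7}$.

**Step 3: the switching flux.** Fix $t$, and write $n=n(t)$ and $\ell=n^{1.04}$. By (14), $P$ varies by $O(n^{1.05})$ on the interval $J=[\max(t_0,t-n^{-0.35}),t]$. Set

$$(P_0,\nu)=\begin{cases}(P(t),\,n^{1.05})&\text{if }P(t)\le-\ell,\\(0,\,\ell)&\text{otherwise,}\end{cases}\qquad k=\max(P_0,-\zeta).$$

By Step 2, $k=\omega+O(\nu)$ on $J$. Up to errors $O(\nu)$, equations (12) and (13) become

$$M'=v-3M+k,\qquad v'=3M-\tfrac32v-\tfrac32k,\qquad\zeta'=-5v.$$

We use a Lyapunov function of Lur'e–Popov type:

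$$V=v^2+2vM+\tfrac32M^2+\tfrac15\Phi(\zeta)+\delta kv,\qquad \Phi(\zeta)=-\int_0^\zeta\max(P_0,-w)\,dw.$$

Note that $k^2/2\le\Phi\le|k\zeta|$. Let $N=|M|+|v|+|k|$. The derivative of $V-\delta kv$ is $-v^2-3M^2+O(\nu N)$. Since $|k'|\le|\zeta'|$, we also have $(kv)'\le-k^2+C(v^2+M^2)+C\nu N$. For a small absolute constant $\delta>0$ it follows that

$$V\gtrsim N^2,\qquad V'\le-cN^2+C\nu N\quad\text{a.e. on }J.$$

If $P_0=0$ or $k=-\zeta$, then $\Phi=k^2/2$ and $V\asymp N^2$. Otherwise $N\ge|P_0|\ge\ell\gg\nu$ and $V\lesssim n^{0.7}N$. In both cases,

$$V'\le-cn^{0.34}V\qquad\text{whenever }V\ge C'\ell^2,$$

for a large absolute constant $C'$.

Either $J$ begins at $t_0$, where $V=0$, or $J$ has length $n^{-0.35}$. Hence $V(t)\lesssim\ell^2$, and $|M|+|v|+|\omega|\lesssim n^{1.04}$ at time $t$. This completes the proof of (11) on $[t_0,t_*]$.

**Step 4: $m=n^{1.4}$ at $t_*$.** Since $s\le5n+o(n)$, (10) gives $m'\ge\varepsilon/4$ when $n^2\le\varepsilon/64$. If $n^2$ fell from $\varepsilon/64$ to $\varepsilon/100$, then $m$ would increase by $c\sqrt\varepsilon\gg n^{1.4}$. This is impossible.

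**Step 5: the final rise of $m$.** Put

$$D=\tfrac32\varepsilon-75n^2,\qquad Y=m-\tfrac3{10}z^2,\qquad E=\tfrac52P^2+\tfrac1{10}z^3-mz.$$

Then $|D|+|E|\lesssim n^2$ and $D'\asymp n\varepsilon$. Since $\alpha-z=O(|\xi|+n^{1.4})$, (10) and (14) give

$$m'=D+O(n|\xi|+n^{2.4}),\qquad P'=Y+O(n^{0.7}|\xi|+n^2), \tag{15}$$

and therefore

$$E'=-5Y\sigma-Dz+O(n^{1.7}|\xi|+n^3).$$

Let $t_1$ be the last time before $t_*$ at which $m=n^{1.46}$. On $[t_1,t_*]$ we have $Y\ge n^{1.46}/2$ wherever $\sigma>0$. Let $J\subset[t_1,t_*]$ be an interval with $|J|\le n^{-0.9}$. By (13) and the stability of $\mathsf L$, we have $\int_J|\xi|\lesssim n+\int_J\sigma$. Writing $[E]_J$ for the increment of $E$, we obtain

$$[E]_J+n^{1.46}\int_J\sigma\le-\int_JDz+C(n^{2.7}+n^3|J|). \tag{16}$$

Since $|Dz|\lesssim n^{2.7}$, it follows that

$$\int_J\sigma\lesssim n^{0.54}+n^{1.24}|J|,\qquad\int_J|m'-D|\lesssim n^{1.54}+n^{2.24}|J|. \tag{17}$$

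Apply (17) to $J=[t_1,\min(t_*,t_1+n^{-0.7})]$. If $J$ ends at $t_*$, then $\int_JD>0$. Otherwise the definition of $t_1$ gives $[m]_J\ge-Cn^{1.76}$, so $\int_JD\ge-Cn^{1.54}$. As $D$ varies by $O(n^{2.3})$ on $J$, in both cases

$$D(t_1)\ge-Cn^{2.24}.$$

Consequently $n^2\asymp\varepsilon$ and $D'\asymp n^3$ on $[t_1,t_*]$.

For an interval $J$ starting at $t_1$, (17) now gives

$$cn^3|J|^2\le Cn^{1.4}+Cn^{2.24}|J|.$$

Hence $t_*-t_1\lesssim n^{-0.8}$, so (16) and (17) hold on all of $[t_1,t_*]$. With $D_+=\max(D,0)$ we conclude that

$$\int_{t_1}^{t_*}\big(|m'-D_+|+|D-D_+|\big)\,dt\lesssim n^{1.44},\qquad D(t_*)\gtrsim n^{2.2}. \tag{18}$$

The second bound holds because $D$ increases and $\int_{t_1}^{t_*} D_+\asymp n^{1.4}$.

**Step 6: $E$ becomes negative.** In this step, powers of $n$ are evaluated at $t_*$. Choose $t_2\in(t_1,t_*)$ with $m(t_2)=\frac12n^{1.4}$. Since $|m'|\lesssim n^2$, there is $c>0$ such that the interval $|t-t_2|\le cn^{-0.6}$ lies in $[t_1,t_*]$ and has $0.4\le m/n^{1.4}\le0.6$.

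On this interval, (14) and (17) give $\int_{t_2}^tP=O(n^{0.54})$. The function

$$t\mapsto\int_{t_2}^tP+n^{1.7}(t-t_2)^2$$

therefore has an interior minimum, at some time $t_3$. There $|P|\lesssim n^{1.1}$ and $P'\ge-2n^{1.7}$. By (15), $z^2/10<m$ at $t_3$. Since $z\ge-Cn$, we get $E(t_3)\le Cn^{2.2}$.

Now let $t\in[t_*-n^{-0.1},t_*]$. By (18), $m\ge n^{1.4}/3$ on $[t_3,t]$, and $\int_{t_3}^tD_+\asymp n^{1.4}$. From $-Cn\le z\le Cn^{0.7}$ and (15),

$$z\ge cn^{-0.7}z^2-Cn\ge c'n^{-0.7}(m-P')-C'n.$$

The function $D_+$ is monotone and $O(n^2)$, and $P=O(n)$. Integration by parts gives $\int_{t_3}^tD_+P'=O(n^3)$. Thus $\int_{t_3}^tD_+z\ge cn^{2.1}$, and (16) and (18) yield

$$E(t)\le-cn^{2.1}+O(n^{2.14}).$$

This forces $z\ge cn^{0.7}$, and hence $\sigma=0$, throughout $[t_*-n^{-0.1},t_*]$. By (13), $|\xi(t_*)|\lesssim n^2\lesssim\varepsilon$. At $t_*$ we also have $q\ge n\ge\sqrt{\varepsilon/100}$ and, by (18),

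$$50q^2=\varepsilon-\tfrac23D+O(n^{2.4})\le\varepsilon.$$

So the left cell is released.

At the same time $\frac32M=m+O(n^2)\asymp\varepsilon^{0.7}$, $v=-P+O(n^2)$ and $\alpha=z+O(n^{1.4})>0$. Therefore

$$\tfrac52v^2+\tfrac1{10}\alpha^3-\tfrac32M\alpha=E+o(n^{2.1})\le-\kappa M^{3/2}.$$

The last assertion of the lemma follows from (11). ∎

## 6. Proof of Theorem 1

**Constants.** Take $\eta$, $C_1$ and $\kappa\le\frac12$ from Lemma 3, and then $C_0$ from Lemma 1. For $\beta=1$, the point of the stationary curve with $M=\frac23-\delta$ has $A=\frac53-\delta+O(\delta^2)$. At this point

$$s=0,\qquad q=\tfrac3{10}\delta+O(\delta^2),\qquad y=O(\delta^2).$$

Fix $\delta\in(0,\frac16)$ so small that $0<q<\eta$ and $|y|<q^{3/2}$ there, and put $M_*=\frac23-\delta$. Then take $K$ large, and finally $\varepsilon$ small. With these choices, the final state in Lemma 2 is an admissible initial state for the left cell in Lemma 3.

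**The first cell.** As long as $l_0\ge-1$ and $r_0\le\beta$, all other cells remain constant. Cell $0$ then solves (5) with $d=\varepsilon$ and zero initial data. Rescale by

$$t=\varepsilon^{-1/5}\hat t,\qquad\alpha=\varepsilon^{2/5}\hat\alpha,\qquad s=\varepsilon^{3/5}\hat s,\qquad M=\varepsilon^{4/5}\hat t.$$

As $\varepsilon\to0$, the system converges to

$$\hat\alpha'=-5\hat s,\qquad\hat s'=\tfrac3{10}\hat\alpha^2-\tfrac32\hat t,\qquad\hat\alpha(0)=\hat s(0)=0.$$

Here $\hat\alpha\sim\frac54\hat t^3$ near zero. The energy $\hat E=\frac52\hat s^2+\frac1{10}\hat\alpha^3-\frac32\hat t\hat\alpha$ satisfies $\hat E'=-\frac32\hat\alpha$. Since $\hat E\ge0$ at any zero of $\hat\alpha$, we have $\hat\alpha>0$ and $\hat E<0$ for all $\hat t>0$.

It follows that $\hat\alpha^2\le15\hat t$ and $|\hat s|\lesssim\hat t^{3/4}$, so the limit solution is global. For large $K$,

$$-\hat E(K)\ge\frac{3}{2\sqrt{15K}}\int_0^K\hat\alpha^2\,d\hat t=\frac{3}{2\sqrt{15K}}\Big(\tfrac52K^2+\tfrac{10}3\hat s(K)\Big)>\tfrac12K^{3/2}.$$

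By continuous dependence, cell $0$ is launched at $\hat t=K$ when $\varepsilon$ is small.

It remains to check the traces up to that time. We have $r_0=-1+o(1)$, $|s|\lesssim\varepsilon^{3/5}$ and $|\alpha|\lesssim\varepsilon^{3/5}t$. For $\hat t$ below a small constant, this gives $\alpha^2\le A^2$. Then (5) yields $s\le0\le\alpha$. For the remaining times, $\alpha\asymp\varepsilon^{2/5}\gg|s|$. So $l_0\ge-\beta$ throughout.

**Induction.** We construct release times $T_0<T_1<\cdots$ with gaps at least $1/(2\varepsilon)$. Suppose that cells $0,\dots,j-1$ have been released, that cell $j$ has just been launched, and that all later cells equal $-\beta$. We continue with the prescribed fluxes $F_k=r_{k-1}^2/2$ for $k\le j$, and check below that they are the Godunov fluxes.

Put $\tau_k=t-T_k+\varepsilon^{-1/2}$ and $B_k=C_0\sum_{i<k}\tau_i^{-2}$. For $t\ge T_k$ we have $\tau_i\ge\tau_k+(k-i)/(2\varepsilon)$, so

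$$B_k\le C_0\min\big(2\varepsilon/\tau_k,\,7\varepsilon^2\big),\qquad|B_k'|\le2C_0\varepsilon/\tau_k^2.$$

Cell $0$ has $a=0$. Lemma 1 therefore applies successively to $k=0,\dots,j-1$, and gives

$$|F_{k+1}-\tfrac12|\le B_k+C_0\tau_k^{-2}=B_{k+1}.$$

It also shows that the inflow of cell $j$ satisfies (7).

By Lemma 2, cell $j$ fills up to $M=M_*$, which takes a time longer than $1/(2\varepsilon)$. From then on, $|F_j-\frac12|\le B_j\le7C_0\varepsilon^2\le\varepsilon^{3/2}$. Lemma 3 now gives a time $T_j$ at which cell $j$ is released and cell $j+1$ is launched.

The prescribed fluxes agree with the Godunov flux at every stage:

- A cell near $S$ has positive traces, so the flux on its left is upwind.
- During filling, $r_{j-1}=1+O(\varepsilon)$ and $l_j\ge-\beta+c\varepsilon^{2/5}>-r_{j-1}$. Also $r_j<\beta$, so $F_{j+1}=\beta^2/2$.
- During handover, $r_{j+1}<0$, so $F_{j+2}=\beta^2/2$.

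By uniqueness, we have constructed the DG solution for all time. On the stationary curve $\bar u^2+\alpha^2/5=\beta^2$ between $-\beta$ and $\beta S$, we have $|u|\le3/2$. The three lemmas therefore give $|u_h|\le2$.

**The speed.** Let $j$ be the number of cells released by time $t$. Cells with negative index equal $1$, and cells with index at least $j+2$ equal $-\beta$. By (6), the polynomials $u_k$ in the released cells satisfy

$$\sum_{0\le k<j}\|u_k-S\|_\infty\lesssim\sum_{0\le k<j}\tau_k^{-1}\lesssim\log(2+j).$$

Conservation gives $\sum_{k\ge0}2(\bar u_k+\beta)=\varepsilon t$. Hence

$$2(\beta-\tfrac23)\,j=\varepsilon t+O(\log(2+j)).$$

In the original time variable this reads $jh=\gamma t+O(h\log(2+t/h))$. The $L^1$ estimate follows. ∎

## 7. Proof of Theorem 2

Notation is reset in this section. Let $W_0(x)=\int_0^xu_0$, let $f^*$ be the Legendre transform of $f$, and put

$$W(x,t)=\min_b\big[W_0(x-bt)+tf^*(b)\big].$$

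By the Hopf–Lax and Lax–Oleinik theory [5, §§3.3–3.4], $W$ is Lipschitz, $W_t+f(W_x)=0$ almost everywhere, and $u=W_x$ is the entropy solution. We work on a fixed interval $[0,T]$, with $h\le1$.

**Step 1: entropy dissipation.** Let $G'=f$, and define

$$\eta_j=\tfrac12(a_j^2+\mu s_j^2),\qquad Q_j=r_{j-1}F_j-G(r_{j-1}),\qquad D_j=\int_{r_{j-1}}^{l_j}(f(w)-F_j)\,dw\ge0.$$

Equation (2) gives the cell entropy identity of [7]:

$$h\eta_j'+Q_{j+1}-Q_j=-D_j.$$

Choose a smooth function $\phi$ equal to $u_0$ near $\pm\infty$. Put $\phi_j=\phi(jh)$ and $\mathcal E=\frac h2\sum_j[(a_j-\phi_j)^2+\mu s_j^2]$. Summation by parts gives

$$\mathcal E'+\sum_jD_j=\text{const}-\sum_jF_j(\phi_j-\phi_{j-1})\le C(1+\mathcal E).$$

So the solution is global, and

$$\sup_{t\le T}\mathcal E+\int_0^T\sum_jD_j\,dt\le C,\qquad|u_h|\le Ch^{-1/2}. \tag{19}$$

Let $J_j=l_j-r_{j-1}$, and let $e_j$ be the larger of $|F_j-f(l_j)|$ and $|F_j-f(r_{j-1})|$. Uniform convexity gives $D_j\gtrsim|J_j|^3$. The integrand of $D_j$ has one sign. It is $L$-Lipschitz with $L=Ch^{-1/2}$, and $e_j\le L|J_j|$. Hence $D_j\ge e_j^2/(2L)$. By (19),

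$$\int_0^Th\sum_j(e_j^2+J_j^4)\,dt\lesssim h^{1/2}.$$

**Step 2: the slopes are small.** This is the step that uses $p=1$. Uniform convexity gives

$$f(l_j)+f(r_j)-\frac2h\int_{I_j}f(u_h)\,dx\ge\tfrac23c_fs_j^2.$$

By (2), it follows that $\mu hs_j'\le-\frac23c_fs_j^2+e_j+e_{j+1}$. Multiply by $hs_j^2$, sum over $j$ and integrate in time. Young's inequality and (19) give

$$\int_0^Th\sum_js_j^4\,dt\lesssim h^2\sup_t\sum_j|s_j|^3+\int_0^Th\sum_je_j^2\,dt\lesssim h^{1/2}.$$

Define $\Delta\ge0$ on $I_j$ by $\Delta^4=s_j^4+e_j^2+e_{j+1}^2+J_j^4+J_{j+1}^4$. Then $\iint\Delta^4\to0$.

Let $v_h$ and $\eta_h$ be the piecewise constant functions with values $a_j$ and $\eta_j$. Let $F_h$ and $Q_h$ be the continuous piecewise linear interpolants of $F_j$ and $Q_j$. Then

$$\partial_tv_h+\partial_xF_h=0,\qquad\partial_t\eta_h+\partial_xQ_h\le0,$$

and

$$\begin{aligned}0\le\eta_h-\tfrac12v_h^2&\lesssim\Delta^2,\\ |F_h-f(v_h)|&\lesssim(1+|v_h|)\Delta+\Delta^2,\\ |Q_h-v_hf(v_h)+G(v_h)|&\lesssim(1+v_h^2)\Delta+\Delta^3.\end{aligned}\tag{20}$$

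**Step 3: an upper bound for the potential.** Define $w_h$ by $\partial_xw_h=v_h$, $\partial_tw_h=-F_h$ and $w_h(0,0)=0$. By (19), $\partial_xw_h-\phi$ is bounded in $L^\infty_tL^2_x$, and $\partial_tw_h$ is bounded in $L^\infty_tL^1_{x,\rm loc}$. Thus the functions $w_h$ are locally equicontinuous, and

$$|w_h-W|\le C(1+|x|^{1/2}). \tag{21}$$

Pass to a subsequence with $w_h\to w$ locally uniformly. Then $w(\cdot,0)=W_0$. By (20), $\partial_tw_h+f(\partial_xw_h)\to0$ in $L^1_{\rm loc}$. Hence $w_t+bw_x\le f^*(b)$ in distributions for every $b$. Integrating along lines gives $w\le W$.

**Step 4: the lower bound.** Following an idea of De Lellis, Otto and Westdickenberg [4], we test the entropy inequality with a function of the potential.

Fix $\delta\in(0,1)$. Mollify $W(x,t+\delta)$ at scale $\delta$, and subtract $\delta\sqrt{1+x^2}+C\delta(1+t)$ with $C$ large. By Jensen's inequality, the resulting function $\zeta$ satisfies

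$$\zeta_t+f(\zeta_x)\le-\delta,\qquad\zeta\le W-\delta\sqrt{1+x^2}.$$

It has bounded first and second derivatives, and $\zeta\to W$ pointwise as $\delta\to0$. Put

$$k=\zeta_x,\qquad z=v_h-k,\qquad\tilde\eta=\eta_h-kv_h+\tfrac12k^2\ge0,\qquad\tilde Q=Q_h-kF_h+G(k).$$

Then $\tilde\eta_t+\tilde Q_x\le-k_tz-k_x(F_h-f(k))$.

For constants $K,\Lambda\ge1$, let

$$\psi=e^{\Lambda(\zeta-w_h)},\qquad I(t)=\int\psi\,(1+K\tilde\eta)\,dx.$$

By (21), for fixed $\Lambda$ the weight $\psi$ is bounded and decays exponentially in $x$, uniformly in $h$. Moreover

$$\psi_x=-\Lambda z\psi,\qquad\psi_t\le\Lambda\psi\,(-\delta+F_h-f(k)).$$

Integrate by parts and add $0=\int(\psi f'(k))_x\,dx$. This gives

$$I'\le\Lambda\int\psi R\,dx+C\int\psi\,(1+z^2+\Delta^2)\,dx,$$

where

$$R=-\delta+F_h-f(k)-f'(k)z+K\big[\tilde\eta\,(F_h-f(k))-z\tilde Q\big].$$

Here and below, constants may depend on $\delta$ and $K$, but not on $\Lambda$ or $h$.

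If the errors in (20) are omitted, the square bracket equals

$$z\int_0^z\big(\tfrac z2-\theta\big)f'(k+\theta)\,d\theta\le-\tfrac1{12}c_fz^4.$$

Including the errors, we obtain

$$R\le-\delta+\tfrac12C_fz^2-\tfrac1{12}Kc_fz^4+C\big((1+|z|)^3\Delta+\Delta^4\big).$$

Choose $K$ large in terms of $\delta$. Young's inequality then gives $R\le-c(1+z^4)+C\Delta^4$. For all large $\Lambda$ it follows that

$$I'\le C\Lambda\int\psi\Delta^4\,dx.$$

For fixed $\Lambda$, the time integral of the right side tends to zero as $h\to0$. At $t=0$, the function $\tilde\eta$ is bounded and $w_h=W_0+O(h)$. Hence $\limsup_{h\to0}I(0)\le C$. By Fatou's lemma,

$$\int e^{\Lambda(\zeta-w)(x,t)}\,dx\le C\qquad\text{for all large }\Lambda\text{ and all }t\le T.$$

Letting $\Lambda\to\infty$ gives $\zeta\le w$. Letting $\delta\to0$ gives $W\le w$.

**Step 5: strong convergence.** Every subsequential limit equals $W$, so the whole family $w_h$ converges to $W$. Thus $v_h\rightharpoonup u$ in $L^2_{\rm loc}$, and $f(v_h)\to-W_t=f(u)$ in distributions. For a smooth $\chi\ge0$ with compact support in $\mathbb R\times(0,T)$,

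$$\tfrac12c_f\iint\chi\,|v_h-u|^2\le\iint\chi\,\big(f(v_h)-f(u)-f'(u)(v_h-u)\big)\longrightarrow0.$$

The bound (19) controls the contribution of times near $0$ and $T$. Finally, $|u_h-v_h|\le\Delta\to0$ in $L^4$. ∎

## 8. Scope

Theorem 1 shows that consistency, local conservation, the summation-by-parts property, a cell entropy inequality, an exact Riemann solver and a uniform $L^\infty$ bound do not together imply convergence to a weak solution. A general convergence theorem needs some further control of oscillations inside the cells. In degree one, convexity provides that control.

The counterexample concerns the exact semi-discrete scheme, and we have not estimated $\beta_0$. The state $S$ attracts only from the side $q>0$, so we make no claim about time discretization or rounding errors. Degrees $p\ge3$, and other numerical fluxes in degree two, remain open.

## References

1. X.-K. Chen, Y. Liu, C.-W. Shu, *The error estimate of entropy-stable discontinuous Galerkin methods for hyperbolic conservation laws*, arXiv:2608.06642.
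2. B. Cockburn, P.-A. Gremaud, *Error estimates for finite element methods for scalar conservation laws*, SIAM J. Numer. Anal. 33 (1996), 522–554.
3. B. Cockburn, C.-W. Shu, *TVB Runge–Kutta local projection discontinuous Galerkin finite element method for conservation laws II*, Math. Comp. 52 (1989), 411–435.
4. C. De Lellis, F. Otto, M. Westdickenberg, *Minimal entropy conditions for Burgers equation*, Quart. Appl. Math. 62 (2004), 687–700.
5. L. C. Evans, *Partial Differential Equations*, 2nd ed., AMS, 2010.
6. J. Jaffré, C. Johnson, A. Szepessy, *Convergence of the discontinuous Galerkin finite element method for hyperbolic conservation laws*, Math. Models Methods Appl. Sci. 5 (1995), 367–386.
7. G.-S. Jiang, C.-W. Shu, *On a cell entropy inequality for discontinuous Galerkin methods*, Math. Comp. 62 (1994), 531–538.
8. P. G. LeFloch, H. Ranocha, *Kinetic functions for nonclassical shocks, entropy stability, and discrete summation by parts*, J. Sci. Comput. 87 (2021), article 55.
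9. G. May, M. Zakerzadeh, *On the convergence of space-time discontinuous Galerkin schemes for scalar conservation laws*, arXiv:1506.01859.
10. T. Montoya, D. W. Zingg, *A unifying algebraic framework for discontinuous Galerkin and flux reconstruction methods based on the summation-by-parts property*, arXiv:2101.10478.
11. E. Yu. Panov, *Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy*, Math. Notes 55 (1994), 517–525.
12. H. Ranocha, *Convergence of entropy-conservative summation-by-parts discretizations to smooth solutions of hyperbolic conservation laws*, arXiv:2607.27049.
13. F. Renac, *Stationary discrete shock profiles for scalar conservation laws with a discontinuous Galerkin method*, arXiv:1504.06118.
14. Y. Wei, C.-W. Shu, *A class of high-order discontinuous-Galerkin methods satisfying infinitely many entropy conditions with provable error estimates and strong convergence for general nonlinear conservation laws*, arXiv:2609.04687.
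15. Z. A. Worku, D. C. Del Rey Fernández, D. W. Zingg, *Convergence of entropy-stable continuous summation-by-parts discretizations of symmetric hyperbolic conservation laws*, arXiv:2603.18369.
16. Q. Zhang, C.-W. Shu, *Error estimates to smooth solutions of Runge–Kutta discontinuous Galerkin methods for scalar conservation laws*, SIAM J. Numer. Anal. 42 (2004), 641–666.
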